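\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ano}{\operatorname{Ano}}
\newcommand{\HInd}{\textup{H-Ind}}

\begin{document}
\title[The anomaly via plane waves]{The anomaly of Dirac type operators on Euclidean space via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Grosse and Kaad proved that certain Dirac type operators on $\rr^{2n}$, in general not Fredholm, have a homological index in every degree $m\geq n$, and that its scaling limit at infinity, the anomaly, is the integral of a curvature form. We give a short proof of both statements. It rests on one estimate: Taylor's formula for a resolvent power applied to a localised plane wave, with the remainder bounded by the spectral theorem. No pseudodifferential calculus, kernel estimates or infinite series are needed. The argument also covers unbounded connections, and it corrects a sign when $n$ is odd.
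\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An operator $\D_+$ which is not Fredholm may still have a regularised index, obtained by comparing the resolvents of $\D_+^*\D_+$ and $\D_+\D_+^*$ under the trace. Early results of this kind are in \cite{CaPi:IOG,BGGSS:WKS,GeSi:TIW}. In dimensions above two one has to compare powers of the resolvents, and this leads to the homological index of Carey and Kaad \cite{CaKa:TIH}.

Carey, Grosse and Kaad \cite{CGK:ADT} showed that this invariant is non-trivial. Their main theorem is a local formula for its scaling limit at infinity, for Dirac operators on $\rr^{2n}$ coupled to a $U(N)$-connection. The purpose of this paper is to give an elementary and self-contained proof of that theorem. We begin by describing the operators.

\subsection{Dirac type operators}
Let $c_1,\ldots,c_{2n-1}$ be selfadjoint matrices acting irreducibly on $\cc^{2^{n-1}}$ with $c_jc_k+c_kc_j=2\delta_{jk}$. Their product is central and has square $(-1)^{n-1}$, so
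\begin{equation}\label{eq:sign}
c_1\cdots c_{2n-1}=\ep\,(-i)^{n-1}\qquad\text{with }\ep\in\{1,-1\}.
\end{equation}
Given smooth selfadjoint maps $a_1,\ldots,a_{2n}:\rr^{2n}\to M_N(\cc)$, the covariant derivatives and the curvature are
\[
\nabla_j:=\frac{\partial}{\partial x_j}+ia_j,\qquad R_{jk}:=[\nabla_j,\nabla_k],\qquad R:=\sum_{j<k}R_{jk}\,dx_j\wedge dx_k.
\]

\begin{assu}\label{a:fct}
The maps $a_j$ and all their derivatives are bounded, and $R_{j,2n}$ has compact support for every $j<2n$.
\end{assu}

The hypothesis of \cite{CGK:ADT} is the special case $a_{2n}=0$, in which $R_{j,2n}=-i\,\partial a_j/\partial x_{2n}$. Notice that the other components of the curvature need not decay.

Put $V:=\cc^N\otimes\cc^{2^{n-1}}$ and $\mathcal H:=L^2(\rr^{2n},V)$. We study
\[
\D:=\begin{pmatrix}0&\D_-\\ \D_+&0\end{pmatrix},\qquad
\D_\pm:=\pm\nabla_{2n}+i\sum_{j<2n}c_j\nabla_j,
\]
where $\D_+$ and $\D_-=\D_+^*$ are defined on the first Sobolev space in $\mathcal H$.

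\subsection{The homological index and its scaling limit}
For $\la>0$ let $T_\la:=\D_+(\la+\D_-\D_+)^{-1/2}$.

\begin{dfn}
The \emph{homological index} of $T_\la$ in degree $m$ is the trace of $(1-T_\la^*T_\la)^m-(1-T_\la T_\la^*)^m$, that is,
\[
\HInd_m(T_\la):=\la^m\Tr\big((\la+\D_-\D_+)^{-m}-(\la+\D_+\D_-)^{-m}\big).
\]
It is said to exist when this difference is of trace class. If it exists for all $\la>0$ and converges as $\la\to\infty$, the limit is the \emph{anomaly} $\Ano_m(\D)$.
\end{dfn}

{\it We prove in Theorem \ref{t:exist} that the homological index exists for all $m\geq n$ and $\la>0$, and in Theorem \ref{t:locano} that
\[
\Ano_m(\D)=\frac{\ep}{(2\pi i)^n\,n!}\int_{\rr^{2n}}\tr(R^n)\qquad\text{for all }m\geq n.
\]}

Here $\tr$ is the matrix trace and $R^n$ is the exterior power. The integrand in \cite[Section 6.3]{CGK:ADT} is defined through the top Clifford component of the $n$th power of the Clifford contraction of $R$. That component is $R^n$: a product of $2n$ Clifford generators contributes to it only if they are distinct, and then they anticommute like the $dx_j$.

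The formula is printed in \cite{CGK:ADT} with $(-1)^n$ in place of $\ep$, and the Clifford matrices chosen there have $\ep=1$. So the two statements agree for even $n$. For odd $n$ the printed sign has to be reversed, or the $c_j$ replaced by $-c_j$. In Section \ref{s:ex} we locate the discrepancy and check our sign independently.

\subsection{The method and earlier work}
The proof in \cite{CGK:ADT} expands both resolvents in an infinite series around the flat Laplacian. The series is controlled by the Connes--Moscovici calculus and by Schatten class estimates for operators $f(x)g(-i\nabla)$. Three separate arguments remove the terms of low, intermediate and high order, and a fourth commutes the resolvents through the terms that remain. We know of no other published proof. The later trace formulas of \cite{CGK:SFF,CLPS:WIS,FuKe:TWI} express such regularised indices by traces in one dimension less, whose asymptotics would still have to be computed.

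We start instead from the commutator $F=[\D_+,\D_-]$, which is a compactly supported matrix function. Plancherel's theorem writes $F$ as an integral of rank one operators made of vectors $e^{i\xi\cdot x}u(x)$, with $u$ a test function. These vectors are approximate eigenvectors with eigenvalue $|\xi|^2$, so resolvent powers can be evaluated on them by Taylor's formula. This one estimate, Lemma \ref{l:taylor}, gives the trace class property and the asymptotics together. What remains is finite dimensional algebra.

Several of the ideas are old. Conjugating by a plane wave and expanding around $|\xi|^2$ is Fujikawa's formal computation of the chiral anomaly \cite{Fuj:PIM}. Rigorous relatives include the resolvent expansions of \cite{AgKa:ABS,HiPo:RET} and the symbol computation of the index on closed flat manifolds in \cite{MiPa:LRD}. Differentiating along a line segment of operators is standard in the theory of the spectral shift function \cite{BiSo:RSS}. Counting Clifford degrees is the usual mechanism of local index theory \cite{Get:SPL}, and is used in \cite{CGK:ADT} too. Our contribution is to notice that, once the plane waves are inserted at $F$, the spectral theorem suffices to justify the whole computation on the non-compact space.

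\section{Preliminaries}
Assumption \ref{a:fct} is in force from now on.

\subsection{Notation}
Let $I:=[-\frac12,\frac12]$ and put
\[
L:=-\sum_{j=1}^{2n}\nabla_j^2,\qquad
G:=-\sum_{j<k<2n}c_jc_kR_{jk},\qquad
F:=-2i\sum_{j<2n}c_jR_{j,2n}.
\]
For $s\in I$ define $\Delta_s:=L+G+sF$ on the second Sobolev space.

\begin{lemma}\label{l:path}
Each $\Delta_s$ is selfadjoint and non-negative. Moreover $\Delta_{-1/2}=\D_-\D_+$ and $\Delta_{1/2}=\D_+\D_-$.
\end{lemma}
\begin{proof}
The operator $\Delta_s$ differs from the flat Laplacian by a symmetric first order operator with bounded coefficients, so it is selfadjoint by the Kato--Rellich theorem. With $B:=i\sum_{j<2n}c_j\nabla_j$ we have, on the second Sobolev space,
\[
\D_\pm\D_\mp=B^2-\nabla_{2n}^2\pm[\nabla_{2n},B]=L+G\pm F/2.
\]
The domains agree as well, since a selfadjoint operator has no proper symmetric extension. Finally, $\Delta_s$ is a convex combination of these two non-negative operators.
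\end{proof}

We write $\rho_s:=(\la+\Delta_s)^{-1}$. Inner products are linear in the second variable. The rank one operator $|f\rangle\langle g|:\psi\mapsto\langle g,\psi\rangle f$ has trace $\langle g,f\rangle$ and trace norm $\|f\|\,\|g\|$.

\subsection{Traces of Clifford matrices}

\begin{lemma}\label{l:cli}
If $r<2n-1$ is odd, then $\tr(c_{k_1}\cdots c_{k_r})=0$ for all $k_1,\ldots,k_r$. Furthermore,
\begin{equation}\label{eq:form}
\tr(G^{n-1}F)\,dx_1\wedge\cdots\wedge dx_{2n}=\frac{(-1)^{n-1}\ep\,(-2i)^n}{n}\,\tr(R^n).
\end{equation}
\end{lemma}
\begin{proof}
If some $c_l$ does not occur in a product of odd length, then conjugation by $c_l$ changes the sign of the product, which is therefore traceless. This proves the first claim. Together with \eqref{eq:sign} it also gives
\[
\tr(c_{k_1}\cdots c_{k_{2n-1}})\,dx_1\wedge\cdots\wedge dx_{2n-1}=\ep\,(-2i)^{n-1}\,dx_{k_1}\wedge\cdots\wedge dx_{k_{2n-1}}.
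\]
Write $R=R'+\alpha\wedge dx_{2n}$, where $R'$ and $\alpha$ do not involve $dx_{2n}$. The substitution $dx_j\mapsto c_j$ turns $-R'$ into $G$ and $-2i\alpha$ into $F$. Hence the left side of \eqref{eq:form} is
\[
(-1)^{n-1}\ep\,(-2i)^n\tr\big((R')^{n-1}\wedge\alpha\big)\wedge dx_{2n}.
\]
Since $(R')^n=0$ and the trace is cyclic, $\tr(R^n)=n\tr\big((R')^{n-1}\wedge\alpha\big)\wedge dx_{2n}$.
\end{proof}

\section{Resolvent expansions on plane waves}
This section contains all the estimates. For $\xi\in\rr^{2n}$ let $e_\xi$ be multiplication by $e^{i\xi\cdot x}$. Since $e_{-\xi}\nabla_ke_\xi=\nabla_k+i\xi_k$, the selfadjoint operator $Y:=e_{-\xi}(\la+\Delta_s)e_\xi$ acts on test functions as $\mu+X$, where
\[
\mu:=\la+|\xi|^2,\qquad X:=Z+G+sF,\qquad Z:=L-2i\sum_{k=1}^{2n}\xi_k\nabla_k.
\]
Fix an arbitrary $\la_0>0$. All $O$-estimates below are uniform in $\la\geq\la_0$, $\xi\in\rr^{2n}$ and $s\in I$.

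\begin{lemma}\label{l:taylor}
Let $u\in C_c^\infty(\rr^{2n},V)$ and let $p,M\geq1$ be integers. Then, in the norm of $\mathcal H$,
\begin{equation}\label{eq:taylor}
e_{-\xi}\,\rho_s^p\,e_\xi u=\sum_{j=0}^{M-1}\binom{-p}{j}\mu^{-p-j}X^ju+O(\mu^{-M/2}).
\end{equation}
In particular $\|\rho_s^p\,e_\xi u\|=O(\mu^{-p})$.
\end{lemma}
\begin{proof}
The vector $X^ju$ is a polynomial in $(s,\xi)$ with coefficients in $C_c^\infty(\rr^{2n},V)$, of degree at most $j$ in $\xi$. Thus $\|X^ju\|=O(\mu^{j/2})$.

For real $y\geq\la_0$ put $z:=(y-\mu)/\mu$. There is a constant $C=C(p,M,\la_0)$ such that
\[
\Big|\,y^{-p}-\mu^{-p}\sum_{j=0}^{M-1}\binom{-p}{j}z^j\Big|\leq C|z|^M.
\]
Indeed, for $|z|\leq\frac12$ this is Taylor's formula for $(1+z)^{-p}$. For $|z|>\frac12$ each of $y^{-p}$ and $\mu^{-p}|z|^j$ is at most $\la_0^{-p}|2z|^M$.

Now $Y\geq\la_0$, and $u$ lies in the domain of every power of $Y$, with $(Y-\mu)^ju=X^ju$. The left side of \eqref{eq:taylor} is $Y^{-p}u$. By the spectral theorem the remainder therefore has norm at most $C\mu^{-M}\|X^Mu\|=O(\mu^{-M/2})$. For the last claim take $M=2p$.
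\end{proof}

Choose a real $\chi\in C_c^\infty(\rr^{2n})$ equal to $1$ on the support of $F$, and let $v$ run through an orthonormal basis of $V$. Then $\chi v$ and $Fv$ are test functions.

\begin{thm}\label{t:exist}
For every $m\geq n$ and $\la>0$ the homological index exists, and
\begin{equation}\label{eq:trace}
\HInd_m(T_\la)=\frac{m\la^m}{(2\pi)^{2n}}\int_{\rr^{2n}}\int_I\sum_v\big\langle e_\xi\chi v,\ \rho_s^{m+1}e_\xi Fv\big\rangle\,ds\,d\xi.
\end{equation}
\end{thm}
\begin{proof}
Since $F$ is bounded, $\frac{d}{ds}\rho_s=-\rho_sF\rho_s$ in operator norm. By Lemma \ref{l:path},
\begin{equation}\label{eq:diff}
(\la+\D_-\D_+)^{-m}-(\la+\D_+\D_-)^{-m}=\sum_{p=1}^m\int_I\rho_s^pF\rho_s^{m+1-p}\,ds.
\end{equation}
For $\phi,\psi\in\mathcal H$, Plancherel's theorem gives
\[
\langle\phi,F\psi\rangle=\langle F^*\phi,\chi\psi\rangle=\frac1{(2\pi)^{2n}}\int_{\rr^{2n}}\sum_v\langle\phi,e_\xi Fv\rangle\,\langle e_\xi\chi v,\psi\rangle\,d\xi.
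\]
Replacing $\phi$ by $\rho_s^p\phi$ and $\psi$ by $\rho_s^{m+1-p}\psi$ we obtain, as a weak integral,
\begin{equation}\label{eq:rankone}
\rho_s^pF\rho_s^{m+1-p}=\frac1{(2\pi)^{2n}}\int_{\rr^{2n}}\sum_v\big|\rho_s^p\,e_\xi Fv\big\rangle\big\langle\rho_s^{m+1-p}e_\xi\chi v\big|\,d\xi.
\end{equation}
The integrand is trace norm continuous in $(s,\xi)$. By Lemma \ref{l:taylor} its trace norm is $O(\mu^{-m-1})$, which is integrable over $I\times\rr^{2n}$ because $m+1>n$. Inserting \eqref{eq:rankone} in \eqref{eq:diff} thus gives an integral which converges absolutely in the trace class. We may take the trace under the integral sign, and each of the $m$ values of $p$ makes the same contribution. This is \eqref{eq:trace}.
\end{proof}

\section{A local formula for the anomaly}

\subsection{Counting Clifford matrices}
Let $X^j(F)$ be the matrix function obtained by applying the differential operator $X^j$ to the columns of $F$. It is supported where $\chi=1$. Substituting \eqref{eq:taylor} in \eqref{eq:trace} therefore produces the following polynomials in $\xi$:
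\[
\tau_j(\xi):=\int_I\sum_v\big\langle\chi v,X^j(Fv)\big\rangle\,ds=\int_I\int_{\rr^{2n}}\tr\big(X^j(F)\big)\,dx\,ds.
\]

\begin{lemma}\label{l:count}
The polynomial $\tau_j$ vanishes for $j<n-1$ and has degree at most $j-n+1$ for $j\geq n-1$. Moreover $\tau_{n-1}=\int\tr(G^{n-1}F)\,dx$.
\end{lemma}
\begin{proof}
Expand $X^j=(Z+G+sF)^j$ into words. Only the letter $Z$ depends on $\xi$, so a word with $g$ letters $G$ and $f$ letters $sF$ contributes a polynomial of degree at most $j-g-f$.

If $f$ is odd, the contribution vanishes because $\int_Is^f\,ds=0$. Suppose that $f$ is even. Since $Z$ contains no Clifford matrices, the word applied to $F$ is a sum of $M_N(\cc)$-valued functions tensored with products of $2g+f+1$ Clifford matrices. This number is odd, so by Lemma \ref{l:cli} the trace vanishes unless $2g+f+1\geq2n-1$.

A word which contributes thus has $j\geq g+f\geq n-1+f/2$. This gives the first two claims, and for $j=n-1$ it leaves only the word $G^{n-1}$.
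\end{proof}

\subsection{The scaling limit}
We can now prove the theorem of Carey, Grosse and Kaad.

\begin{thm}\label{t:locano}
Let $a_1,\ldots,a_{2n}$ satisfy Assumption \ref{a:fct} and let $m\geq n$. Then the anomaly of $\D$ in degree $m$ exists, and
\[
\Ano_m(\D)=\frac{\ep}{(2\pi i)^n\,n!}\int_{\rr^{2n}}\tr(R^n).
\]
Moreover $\HInd_m(T_\la)=\Ano_m(\D)+O(\la^{-1/2})$ as $\la\to\infty$.
\end{thm}
\begin{proof}
Apply Lemma \ref{l:taylor} in \eqref{eq:trace}, with $u=Fv$, $p=m+1$ and $M=2(m+n)+1$:
\[
\HInd_m(T_\la)=\frac{m\la^m}{(2\pi)^{2n}}\int_{\rr^{2n}}\bigg(\sum_{j=0}^{M-1}\binom{-m-1}{j}\frac{\tau_j(\xi)}{\mu^{m+1+j}}+O(\mu^{-m-n-1/2})\bigg)d\xi.
\]
By Lemma \ref{l:count} the terms with $j<n-1$ vanish. Those with $j\geq n$ are $O(\mu^{-m-n-(j-n+1)/2})$ and can be absorbed in the remainder. Only $j=n-1$ is left, and $\tau_{n-1}$ is a constant. We have
\[
\binom{-m-1}{n-1}=(-1)^{n-1}\frac{(m+n-1)!}{m!\,(n-1)!},\qquad
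\int_{\rr^{2n}}\mu^{-r}\,d\xi=\pi^n\frac{\Gamma(r-n)}{\Gamma(r)}\,\la^{n-r}
\]
for $r>n$. Taking $r=m+n$ for the main term and $r=m+n+\frac12$ for the remainder, we find
\[
\HInd_m(T_\la)=\frac{(-1)^{n-1}}{(4\pi)^n\,(n-1)!}\int_{\rr^{2n}}\tr(G^{n-1}F)\,dx+O(\la^{-1/2}).
\]
The theorem follows from \eqref{eq:form}, since $-2i/(4\pi)=1/(2\pi i)$.
\end{proof}

\begin{remark}
The bounds on the $a_j$ and their derivatives served only to fix the domains and prove Lemma \ref{l:path}, and they can be dropped. By Chernoff's theorem \cite{Che:ESA}, a symmetric first order differential operator on $\rr^{2n}$ with smooth coefficients and bounded leading coefficients is essentially selfadjoint on test functions, and so are all its powers. Define $\D_\pm$ and $\Delta_s$ as closures of their restrictions to test functions. Then $\D_-=\D_+^*$ and $\D_\pm\D_\mp=\Delta_{\pm1/2}$, and Lemma \ref{l:path} follows because $F$ is bounded. Theorems \ref{t:exist} and \ref{t:locano} therefore hold, with the same proofs, for every smooth $U(N)$-connection whose components $R_{j,2n}$ have compact support.
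\end{remark}

\section{Examples and the sign of the anomaly}\label{s:ex}
We finish by comparing with the examples in \cite[Section 7]{CGK:ADT}. Let $N=1$ and $\ep=1$. Let $\beta=\sum_{j<2n}\phi_j\,dx_j$ be a smooth real compactly supported one-form on $\rr^{2n-1}$. Let $h:\rr\to\rr$ be smooth, with compactly supported derivative and with limits $h_\pm$ at $\pm\infty$. Put $a_{2n}=0$ and $a_j=h(x_{2n})\phi_j$ for $j<2n$. Then $R=i(h\,d\beta-h'\beta\wedge dx_{2n})$, and Theorem \ref{t:locano} gives
\[
\Ano_m(\D)=-\frac{h_+^n-h_-^n}{(2\pi)^n\,n!}\int_{\rr^{2n-1}}\beta\wedge(d\beta)^{n-1}.
\]
For $n=2$ and $\phi_2=0$ this is the value found in \cite{CGK:ADT}.

For $n=1$ it is $-\frac1{2\pi}(h_+-h_-)\int\phi_1$, the negative of the value found there. The sign can be checked without any asymptotics. If $h'\geq0$ and $\phi_1\geq0$, then
\[
\D_+\D_--\D_-\D_+=F=-2h'\phi_1\leq0.
\]
Hence $(\la+\D_-\D_+)^{-1}\leq(\la+\D_+\D_-)^{-1}$, so $\HInd_1(T_\la)\leq0$ for every $\la>0$, and the anomaly cannot be positive.

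The extra $(-1)^n$ in \cite{CGK:ADT} comes from the alternating sign of the Neumann series. That sign is included in the definition of the terms $\omega(J,\la)$ in Section 4 of that paper, and is omitted when they are evaluated in Section 6. It does not affect the conclusion that the anomaly is non-trivial.

\end{document}
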